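# Complete dressing and the Cauchy problem for the bidirectional (2+1)-dimensional matrix k-constrained KP hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hermitian reduction of the bidirectional (2+1)-dimensional k-constrained KP hierarchy ((2+1)-BDk-cKP) for all orders $k,n,l$, all matrix sizes and any signature. A dressing transformation of infinite rank is shown to give every smooth solution with localized sources exactly once. It splits each system into a source-free Zakharov–Shabat equation and a linear equation with constant coefficients. This determines the exact lifespan in the Cauchy problem. If $\mu_\pm$ are the initial masses of the positive and negative components, the sources cause no blow-up when $e^{-\mu_+}+e^{-\mu_-}\ge1$. This condition is sharp for every bidirectional flow and on every global background. In particular, the bidirectional Yajima–Oikawa systems are globally solvable for data of any size when the signature is definite.

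## I. Introduction

Constraints of the KP hierarchy lead to Lax operators with an integral part. The resulting equations are closely related to Melnikov's systems with self-consistent sources [1]. A (2+1)-dimensional constrained hierarchy appeared in [2] and again in [3].

Chvartatskyi and Sydorenko [4] allowed both operators of the Lax pair to be integro-differential. Their hierarchy has an additional index $l$ and contains matrix Davey–Stewartson (DS), Yajima–Oikawa and Melnikov systems. They constructed solutions by binary Darboux transformations of finite rank. Further extensions and transformations were obtained in [5,6].

These methods produce particular solutions. They do not show whether prescribed initial data can be reached, or how long a solution exists. For the scalar DS-I equation, which belongs to $k=0$, such questions were settled by inverse scattering, in the work of Nizhnik [7,8], Fokas and Santini [9], and Fokas and Sung [10]. A vector system of DS type is treated in [11]. We know of no published treatment of the Cauchy problem for the members with $k\ge2$ and $l\ge1$.

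Our aim is to make the dressing method of [4] complete for the whole Hermitian hierarchy. We prove three results.

1. Solutions with localized sources correspond bijectively to source-free solutions together with a solution of a linear equation, subject to one positivity condition (Theorem 1).
2. The Cauchy problem is equivalent to the source-free one on an explicitly described maximal interval (Theorem 2).
3. There is a sharp condition on the masses for this interval to be the whole line. It is the same for all $k,n,l$ and does not involve the size of the other fields (Theorem 3).

Several ingredients are classical. Dressing by Volterra operators is due to Zakharov and Shabat [12], and the factorization theory to Gohberg and Krein [13]. In the scalar DS-I case, the description of scattering data by positivity and the rank-one formulae are Nizhnik's [7,8]. The creation of sources by varying the constant of a binary Darboux transformation is developed in [6].

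Section II recalls the hierarchy and fixes the class of solutions. Section III contains the dressing theorem, Section IV the Cauchy problem, and Section V the results on blow-up. The limits of the results are discussed in Section VI. Two analytic lemmas are proved in the Appendix.

## II. The (2+1)-BDk-cKP hierarchy and its Hermitian reduction

We write $y=\tau_k$, $t=t_n$, $D=\partial_x$, and realize $D^{-1}$ as $\int_{-\infty}^x$. Curly brackets denote the action of an operator on a function. Let $H=L^2(\mathbb R;\mathbb C^N)$, let $H^s$ be the Sobolev spaces, and put $H^\infty=\bigcap_sH^s$.

A star denotes Hermitian conjugation of a matrix or the formal adjoint of a differential operator. A dagger denotes the Hilbert space adjoint. An $N\times m$ matrix function $h(x)$ is also regarded as an operator $\mathbb C^m\to H$. Thus $hg^\dagger$ has kernel $h(x)g(z)^*$, and $hD^{-1}g^*$ is the part of it with $z<x$.

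Fix $\sigma=\operatorname{diag}(I_{m_+},-I_{m_-})$ and a polynomial
$$p(\lambda)=\sum_{l\ge1}c_l\lambda^{l+1},\qquad \bar c_l=(-1)^lc_l,\qquad c_0:=0 .$$
Then $p(i\xi)=i\gamma(\xi)$ with a real polynomial $\gamma$.

Let $B,A$ be formally skew-Hermitian matrix differential operators of orders $k,n$. Let $q=(q_+,q_-)$ be an $N\times(m_++m_-)$ matrix function. Put
$$
\begin{aligned}
L&=\partial_y-X,& X&=B-q\sigma D^{-1}q^*,\\
M&=\partial_t-Y,& Y&=A-\sum_{a,b\ge0}(-1)^bc_{a+b}\,q[a]\sigma D^{-1}q[b]^*,
\end{aligned}\tag{1}
$$
where $q[a]=L^a\{q\}$.

For $p=c_l\lambda^{l+1}$ these are the operators $L_k,M_{n,l}$ of [4], with $\mathbf r=\bar{\mathbf q}$, $\mathcal M_0=-\sigma$ and $\alpha_n=\beta_k=1$. A general $p$ gives the linear combinations also considered there, and $p=0$ gives the hierarchy of [2,3]. The equations are
$$[L,M]=0,\qquad M\{q\}=p(L)\{q\}.\tag{2}$$

The computation in the proof of Theorem 1 of [4] shows that the integral part of $[L,M]$ is
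$$-Z\sigma D^{-1}q^*-q\sigma D^{-1}Z^*,\qquad Z=M\{q\}-p(L)\{q\}.$$
It uses only integration by parts and Fubini's theorem, so it holds for our $D^{-1}$. Hence (2) is equivalent to $Z=0$ together with the vanishing of the differential part of $[L,M]$.

We list three members, with $p=i\lambda^2$ and $R=D^{-1}\{q^*q\}$.

1. $B=0$, $A=i(D^2+v)$. This is the matrix DS-I system
$$q_t=i(q_{xx}+q_{yy}+vq+2q\sigma R_y),\qquad v_y=2(q\sigma q^*)_x .$$
The choice $A=0$ gives the system DS-III-b of [4].

2. $N=1$, $B=i(D^2+2u)$, $A=\alpha B$ with $\alpha\in\mathbb R$. With $w=q_y-i(q_{xx}+2uq)+q\sigma R$, we obtain the bidirectional Yajima–Oikawa system
$$
\begin{aligned}
u_t&=\alpha u_y-\alpha(q\sigma q^*)_x+i(w\sigma q^*-q\sigma w^*)_x,\\
q_t&=i\alpha(q_{xx}+2uq)+iw_y+w_{xx}+2uw-iw\sigma R+iq\sigma D^{-1}\{q^*w+w^*q\}.
\end{aligned}\tag{3}
$$

3. $N=1$, $k=2$, $n=3$. This is a system of Melnikov type. For $q=0$ it becomes the KP-I equation.

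We now specify the solutions. Let $J\ni0$ be an open interval. All bounds below are locally uniform in $t\in J$.

A smooth function of $(y,t)$ with values in a Fréchet space is *tempered* if every seminorm of every derivative grows at most polynomially in $y$. It is *rapidly decreasing* if these seminorms decay faster than every power of $|y|$. A family of self-adjoint operators is *uniformly positive* if it is bounded below by $\varepsilon I$, with $\varepsilon>0$ independent of $y$.

A formally skew-Hermitian differential operator is *regular* if its coefficients are tempered with values in $C_b^\infty(\mathbb R)$ and its leading coefficient is constant. When the order is positive, that coefficient is required to be invertible.

**Definition.** A *solution* is a triple $(B,A,q)$ satisfying (2), where $B,A$ are regular and $q$ is rapidly decreasing with values in $H^\infty$. It is *source-free* if $q=0$. *Data* are pairs $(B,q)$ of the same kind that do not depend on $t$.

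The coefficients of $B$ and $A$ need not decay. Data may be viewed as stationary solutions with $A=0$ and $p=0$.

Let $\mathcal K$ be the space of integral operators with kernels in $H^\infty(\mathbb R^2)$. Let $\mathcal V$ be the space of Volterra operators whose kernels lie in $H^\infty(\{z<x\})$ and vanish for $z>x$. If $V\in\mathcal V$ has kernel $V(x,z)$, then
$$DV=V(x,x)+V_1,\qquad VD=V(x,x)-V_2,$$
where $V_1,V_2\in\mathcal V$ have kernels $\partial_xV,\partial_zV$.

It follows that $\mathcal V$ is an algebra of operators bounded on each $H^s$. The sums $P+V$, with $P$ a differential operator with $C_b^\infty$ coefficients, also form an algebra. Multiplication is continuous in both algebras. We write $(P+V)_+=P$.

The kernel of a differential operator is supported on the diagonal. This gives the following rule.

**(R)** If $(P+V)+(P+V)^\dagger=K\in\mathcal K$ as forms on $H^\infty$, then $P^*=-P$ and $V$ is the part $z<x$ of $K$.

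## III. Dressing method of infinite rank

**Lemma 1.** *Let $K=K^\dagger\in\mathcal K$ and $I+K\ge\varepsilon I>0$. There is a unique $W\in I+\mathcal V$ such that*
$$W(I+K)W^\dagger=I,\tag{4}$$
*and $W^{-1}\in I+\mathcal V$. If $K$ is tempered and $I+K$ is uniformly positive, then $W^{\pm1}-I$ are tempered. They decrease rapidly as $y\to-\infty$ if $K$ does.*

For $K=\varphi C^{-1}\varphi^\dagger$ of finite rank,
$$W=I-\varphi\,(C+D^{-1}\{\varphi^*\varphi\})^{-1}D^{-1}\varphi^* ,$$
which is the binary Darboux transformation of [4].

A *frame* of a solution is a family $T(y,t)$ of invertible operators on $H$ satisfying
$$T_y=XT,\qquad T_t=YT.$$
We require $T^{\pm1}$ to be strongly smooth on $H^\infty$, bounded on $H$ uniformly in $y$, and bounded on each $H^s$ with norms of polynomial growth.

**Lemma 2.** *Every solution has a frame with $T(0,0)=I$.*

Two frames differ by a constant right factor, and $T^{\pm1}$ preserve rapidly decreasing functions. We also have $L=T\partial_yT^{-1}$ and $M=T\partial_tT^{-1}$. Differentiation of $G=(T^\dagger T)^{-1}$ gives
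$$X+X^\dagger=-TG_yT^\dagger,\qquad Y+Y^\dagger=-TG_tT^\dagger.\tag{5}$$

For a rapidly decreasing solution $f$ of the linear equation
$$f_t=p(\partial_y)f\tag{6}$$
define
$$G_f=I+\int_{-\infty}^yf\sigma f^\dagger\,dy',\qquad
\Pi_f=\sum_{a,b\ge0}(-1)^bc_{a+b}\,(\partial_y^af)\,\sigma\,(\partial_y^bf)^\dagger .$$
The sum for $\partial_y\Pi_f$ telescopes to $(f\sigma f^\dagger)_t$. Therefore
$$\partial_yG_f=f\sigma f^\dagger,\qquad \partial_tG_f=\Pi_f.\tag{7}$$

**Lemma 3.** *Every solution has a frame for which $f=T^{-1}q$ satisfies (6) and $(T^\dagger T)^{-1}=G_f$. This frame is unique up to a constant unitary factor. Moreover, $G_f$ is uniformly positive and*
$$\int q^*q\,dx=f^\dagger G_f^{-1}f.\tag{8}$$

We call such a frame *normalized*.

*Proof.* Start with the frame of Lemma 2. Then $q[a]=T\partial_y^af$, so the second equation in (2) is (6). From (1),
$$X+X^\dagger=-Tf\sigma f^\dagger T^\dagger,\qquad Y+Y^\dagger=-T\Pi_fT^\dagger .$$
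By (5) and (7), $G-G_f$ is a constant operator. Its value at $(0,0)$ shows that it lies in $\mathcal K$.

Since $T$ is uniformly bounded, $G$ is uniformly positive. Hence Lemma 1 applies to the constant operator $G(-\infty)$ and gives $W_0$ with $W_0G(-\infty)W_0^\dagger=I$. Replacing $T$ by $TW_0^{-1}$ makes $G(-\infty)=I$, that is, $G=G_f$.

A constant right factor preserves this condition only if it is unitary. Finally, $q^\dagger q=f^\dagger T^\dagger Tf$, which is (8). ∎

The next statement removes all sources of a solution and inserts new ones in a single step.

**Proposition 1.** *Let $(B',A',q')$ be a solution for some $\sigma',p'$, with normalized frame $T'$. Let $f$ be a rapidly decreasing solution of (6) with $G_f$ uniformly positive. Define $W$ by (4) with $I+K=T'G_fT'^\dagger$. Then*
$$B=(WB'W^{-1})_+,\qquad A=(WA'W^{-1})_+,\qquad q=WT'f$$
*is a solution for $\sigma,p$, with normalized frame $T=WT'$. The coefficients of $B-B'$ and $A-A'$ decrease rapidly as $y\to-\infty$.*

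*Proof.* Put $f'=T'^{-1}q'$. Then $K=T'(G_f-G_{f'})T'^\dagger$, where $G_{f'}$ is formed with $\sigma'$. This operator is tempered with values in $\mathcal K$ and decreases rapidly as $y\to-\infty$. Also, $I+K$ is uniformly positive, so Lemma 1 applies.

By (4), $TG_fT^\dagger=I$, and hence $(T^\dagger T)^{-1}=G_f$. Thus $T$ has the bounds required of a frame, and $q=Tf$ is rapidly decreasing.

Define
$$X=T_yT^{-1}=W_yW^{-1}+WX'W^{-1},\qquad Y=T_tT^{-1}=W_tW^{-1}+WY'W^{-1}.$$
Each is the sum of a differential operator and an element of $\mathcal V$. The differential parts are $B$ and $A$. They have tempered coefficients and the same leading terms as $B'$ and $A'$.

Equations (5) and (7) give $X+X^\dagger=-q\sigma q^\dagger$. By (R), $B^*=-B$ and $X$ has the form (1). Consequently $L=T\partial_yT^{-1}$ and $q[a]=T\partial_y^af$.

In the same way, $Y+Y^\dagger=-T\Pi_fT^\dagger$. By (R), $A^*=-A$ and $Y$ has the form (1).

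Now $[L,M]=T[\partial_y,\partial_t]T^{-1}=0$, and $M\{q\}=Tf_t=p(L)\{q\}$. The last assertion follows from the decay of $W^{\pm1}-I$. ∎

For a source-free solution $(B^\circ,A^\circ)$, write $L^\circ=\partial_y-B^\circ$ and $M^\circ=\partial_t-A^\circ$. Its normalized frames $T^\circ$ are unitary. Let $U(y,y')=T^\circ(y)T^\circ(y')^{-1}$ be the propagator of $L^\circ$ at fixed $t$.

**Theorem 1.** *Fix $\sigma$ and $p$. Consider all triples $(B^\circ,A^\circ,\varphi)$ such that $(B^\circ,A^\circ)$ is a source-free solution on $J$, the function $\varphi$ is a rapidly decreasing solution of*
$$M^\circ\{\varphi\}=p(L^\circ)\{\varphi\},$$
*and $I+K$ is uniformly positive, where*
$$K(y)=\int_{-\infty}^yU(y,y')\,\varphi(y')\sigma\varphi(y')^\dagger\,U(y,y')^\dagger\,dy'.$$
*With $W$ given by (4), the formulae*
$$B=(WB^\circ W^{-1})_+,\qquad A=(WA^\circ W^{-1})_+,\qquad q=W\{\varphi\}\tag{9}$$
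*define a bijection from these triples onto the set of all solutions of (2) on $J$.*

*The coefficients of $B-B^\circ$ and $A-A^\circ$ decrease rapidly as $y\to-\infty$. At each fixed time, $(B,q)$ and $(B^\circ,\varphi)$ determine each other.*

We call $(B^\circ,A^\circ)$ the *incoming field* of the solution.

*Proof.* The function $f=(T^\circ)^{-1}\varphi$ satisfies (6), and $I+K=T^\circ G_fT^{\circ\dagger}$. By Proposition 1, (9) is a solution with normalized frame $T=WT^\circ$ and the stated decay.

*Injectivity.* We have $W^{-1}(TT^\dagger)(W^{-1})^\dagger=I$. By Lemma 3, $TT^\dagger$ depends only on the solution. The uniqueness in Lemma 1 therefore determines $W^{-1}$. We then recover $L^\circ=W^{-1}LW$, $M^\circ=W^{-1}MW$ and $\varphi=W^{-1}\{q\}$.

*Surjectivity.* Take any solution with normalized frame $T$, and put $f=T^{-1}q$. Apply Proposition 1 to this solution, with the new source function equal to zero. We obtain $W_1\in I+\mathcal V$ such that $T^\circ=W_1T$ is a unitary frame of a source-free solution. Put $\varphi=T^\circ f$. Since
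$$W_1^{-1}\,(T^\circ G_fT^{\circ\dagger})\,(W_1^{-1})^\dagger=TG_fT^\dagger=I,$$
the operator $W$ of this triple is $W_1^{-1}$. Thus (9) returns the given solution.

The restriction of a normalized frame to one time is a normalized frame of the data at that time. This proves the last assertion. ∎

**Corollary 1.** *For all $k,n$, solutions of (2) correspond bijectively to pairs consisting of a source-free solution and a solution with $B=A=0$ and the same $\sigma,p$. The correspondence preserves $\int q^*q\,dx$.*

*Proof.* Fix $T^\circ(0,0)=I$. By Theorem 1, a solution is specified by its incoming field and by a solution $f$ of (6) with $G_f$ uniformly positive. The conditions on $f$ do not involve the incoming field. The same $f$ therefore specifies a solution with $B=A=0$. It remains to use (8). ∎

Thus every member of the hierarchy is the product of a Zakharov–Shabat system and a flow of the DS-III-b hierarchy.

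## IV. The Cauchy problem

Let $(B_0,q_0)$ be arbitrary data, with normalized frame $T_0$ and incoming field $B_0^\circ$. Set
$$f=e^{tp(\partial_y)}\,T_0^{-1}q_0,\qquad G=G_f.$$
The function $f$ is defined and rapidly decreasing for all $t\in\mathbb R$. The operator $G-I$ is of trace class, and $G$ is norm continuous on $[-\infty,\infty]\times\mathbb R$.

Let $J_*$ be the connected component of $0$ in the open set
$$\{t:\ G(y,t)>0\ \text{ for all }y\in[-\infty,\infty]\}.$$
This interval depends only on the data and on $\sigma,p$. In particular, it does not depend on $n$.

**Theorem 2.** *A solution with data $(B_0,q_0)$ can exist on $J$ only if $J\subset J_*$. For $J\subset J_*$, passing to the incoming field is a bijection between such solutions and the source-free solutions on $J$ with $B^\circ|_{t=0}=B_0^\circ$.*

*Proof.* Given a solution, choose its normalized frame to equal $T_0$ at $t=0$. By Lemma 3, $T^{-1}q$ solves (6), so it equals $f$. The positivity in that lemma gives $J\subset J_*$. By Theorem 1, the incoming field has the initial value $B_0^\circ$.

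Let $T_0^\circ$ be the unitary frame obtained from $T_0$ by removing the sources. A source-free solution with initial value $B_0^\circ$ has exactly one frame $T^\circ$ equal to $T_0^\circ$ at $t=0$. Thus the given solution is the dressing of its incoming field by $\varphi=T^\circ f$, which proves injectivity.

Conversely, for any such source-free solution, $\varphi=T^\circ f$ satisfies the hypotheses of Theorem 1 on $J\subset J_*$. The dressed solution has the data $(B_0,q_0)$. ∎

In two large families the source-free problem is elementary.

**Corollary 2.** *For any $p$ and any data, the following problems have a unique solution with maximal interval $J_*$.*

1. *Any $k$, with $A=\alpha B$ for a fixed $\alpha\in\mathbb R$. This includes system (3) and, for $\alpha=0$, all flows with $n=0$ in [4].*
2. *$B=0$ and any $n$, where $A$ tends as $y\to-\infty$ to a prescribed regular operator with coefficients depending on $(x,t)\in\mathbb R^2$.*

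*Proof.* By (9) and its inverse, $A=\alpha B$ is equivalent to $A^\circ=\alpha B^\circ$. The source-free equation is then $B^\circ_t=\alpha B^\circ_y$. Its unique solution is $B_0^\circ(y+\alpha t)$.

In the second case $B^\circ=0$, and the source-free equation is $A_y^\circ=0$. Hence $A^\circ$ is the prescribed limit. ∎

## V. Global solutions and blow-up

Split $f=(f_+,f_-)$ according to $\sigma$. For $t\in J_*$ put
$$\rho_\pm=\operatorname{tr}f_\pm^\dagger G^{-1}f_\pm,\qquad
\nu_\pm(y,t)=\int_{-\infty}^y\rho_\pm\,dy',\qquad \mu_\pm(t)=\nu_\pm(+\infty,t).$$
By (8), for every solution with the given data,
$$\mu_\pm(t)=\iint|q_\pm|^2\,dx\,dy,$$
where $|\cdot|$ is the Frobenius norm. Write $\mu_\pm^0=\mu_\pm(0)$ and
$$\delta=e^{-\mu_+^0}+e^{-\mu_-^0}-1 .$$

We shall need one family of exact solutions.

**Example.** Fix an incoming field and a unit vector $v\in H^\infty$. Put $\phi=T^\circ v$ and $f=vh$, where the row vector $h(y,t)$ solves (6). Then
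$$G=I+(\Delta-1)vv^\dagger,\qquad \Delta=1+\int_{-\infty}^yh\sigma h^*\,dy'.$$
As long as $\Delta>0$ on $[-\infty,\infty]$, formula (9) gives
$$q=\frac{\phi\,h}{1+(\Delta-1)D^{-1}\{|\phi|^2\}},\qquad \rho_\pm=\frac{|h_\pm|^2}{\Delta}.\tag{10}$$

**Theorem 3.**

1. *The difference $\mu_+-\mu_-$ is conserved. Near a finite endpoint $t_*$ of $J_*$, we have $\mu_\pm(t)\ge-\log|t_*-t|-C$.*

2. *If $\delta\ge0$, then $J_*=\mathbb R$. If $\delta>0$, then for all $t$*
$$\mu_-(t)+\mu_+^0=\mu_+(t)+\mu_-^0\le-\log\delta.\tag{11}$$

3. *Let $p\ne0$ and $m_\pm\ge1$. Fix any incoming field defined for all $t$, and any $\mu_\pm^0>0$. Consider the solutions with this incoming field and these initial masses. If $\delta<0$, some of them blow up in arbitrarily short time. If $\delta\ge0$, the supremum of the left side of (11) over these solutions and over $t$ equals $-\log\delta$.*

*Proof.* Put $\Gamma_\pm(y,t)=\int_{-\infty}^yf_\pm f_\pm^\dagger\,dy'$, so that $G=I+\Gamma_+-\Gamma_-$. The flow (6) is unitary in $L^2(dy)$. Hence $\Gamma_\pm(+\infty,t)$ do not depend on $t$. Differentiation in $y$ gives
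$$\det G=e^{\nu_+-\nu_-}.\tag{12}$$

For a unit vector $v\in H$, put $g_\pm=v^\dagger f_\pm$ and $g=\langle Gv,v\rangle$. By the Cauchy–Schwarz inequality for the form $G$,
$$g_y=|g_+|^2-|g_-|^2,\qquad |g_\pm|^2\le\rho_\pm\,g.\tag{13}$$

*Proof of 1.* Formula (12) at $y=+\infty$ gives the conservation law. By (13), $g_y\ge-\rho_-g$, so
$$G(y,t)\ge e^{-\mu_-(t)}I.\tag{14}$$
The infimum over $y$ of the bottom of the spectrum of $G(y,t)$ is locally Lipschitz in $t$, by (7). It vanishes at $t_*$. Hence $e^{-\mu_-(t)}\le C|t_*-t|$.

*Proof of 2 for $\delta>0$.* Work first at $t=0$. Put $E=I-\Gamma_-$, and consider the maximal half-line of values of $y$ on which $E>0$.

There $G\ge E$, so every eigenvalue of $E^{-1/2}GE^{-1/2}$ is at least $1$. The largest eigenvalue is therefore at most their product. This gives
$$E^{-1}\le\frac{\det G}{\det E}\,G^{-1}.$$
Using (12), we find
$$-\partial_y\det E=\det E\cdot\operatorname{tr}f_-^\dagger E^{-1}f_-\le\rho_-\det G\le e^{\mu_+^0}\,e^{-\nu_-}\,\partial_y\nu_- .$$
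Integration yields
$$\det E\ge1-e^{\mu_+^0}\bigl(1-e^{-\mu_-^0}\bigr)=e^{\mu_+^0}\delta .$$
Thus $E$ remains positive up to and including $y=+\infty$, with the same bound.

At any other time,
$$G(y,t)\ge E(y,t)\ge E(+\infty,t)=E(+\infty,0)>0 .$$
So $J_*=\mathbb R$. Moreover,
$$\mu_-(t)\le\int\operatorname{tr}f_-^\dagger E^{-1}f_-\,dy=-\log\det E(+\infty,0)\le-\mu_+^0-\log\delta .$$

*Proof of 2 for $\delta=0$.* Here both initial masses are positive. Suppose that $J_*$ has a finite endpoint $t_*$. Then $g(y_*,t_*)=0$ for some unit vector $v$ and some $y_*$. The point $y_*$ is finite, since $G(\pm\infty,t)$ are constant and positive. It follows that the conserved norm $\|g_-\|_{L^2(dy)}$ is at least $1$.

At $t=0$ put $n_\pm(y)=\int_{-\infty}^y|g_\pm|^2g^{-1}dy'$. By (13), $g=e^{n_+-n_-}$ and $n_\pm\le\mu_\pm^0$. Hence
$$\|g_-\|^2=\int e^{n_+-n_-}\,\partial_yn_-\,dy\le e^{\mu_+^0}\bigl(1-e^{-\mu_-^0}\bigr)=1 .$$
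Equality must hold, so $n_+=\mu_+^0$ wherever $g_-\ne0$. Therefore $g_+\not\equiv0$, and there is a finite $y_1$ such that
$$g_+=0\ \text{ for }y\ge y_1,\qquad g_-=0\ \text{ for }y\le y_1\qquad(t=0).$$
On the other hand, $\|g_-\|=1$ and $g(y_*,t_*)=0$ force
$$g_+=0\ \text{ for }y\le y_*,\qquad g_-=0\ \text{ for }y\ge y_*\qquad(t=t_*).$$

Choose nonzero components $h_\pm$ of $g_\pm$. Both solve (6), so the correlation
$$\int h_-(y+s)\,\overline{h_+(y)}\,dy$$
does not depend on $t$. It vanishes for $s\le0$ at $t=0$, and for $s\ge0$ at $t=t_*$. Thus $\hat h_-\overline{\hat h_+}=0$.

By the theorem of F. and M. Riesz, a nonzero $L^2$ function supported on a half-line has an almost everywhere nonzero Fourier transform. This is a contradiction.

*Proof of 3.* Use (10) with one nonzero component $h_\pm$ of each sign. At $t=0$, choose them smooth, with compact supports in $(-1,0)$ and $(0,1)$ respectively, and with
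$$\|h_+\|^2=e^{\mu_+^0}-1,\qquad \|h_-\|^2=e^{\mu_+^0}\bigl(1-e^{-\mu_-^0}\bigr).$$
Then $\Delta$ rises from $1$ to $e^{\mu_+^0}$ and falls to $e^{\mu_+^0-\mu_-^0}>0$. Integrating $\rho_\pm$ in (10) gives the required masses. Multiplication of either component by $e^{i\xi y}$ does not change them.

Let $\varsigma$ be the sign of $\gamma'$ at $+\infty$, and put $t_\xi=2/|\gamma'(\xi)|$. Since $\deg\gamma\ge2$, as $\xi\to+\infty$ we have
$$t_\xi\to0,\qquad t_\xi\bigl(\gamma(\xi+\eta)-\gamma(\xi)\bigr)\to2\varsigma\eta .$$
By Plancherel's theorem, at time $t_\xi$ the modulus of the modulated component converges in $L^2$ to its initial modulus translated by $-2\varsigma$. The other component converges to its initial value.

Modulate $h_-$ if $\varsigma=1$, and $h_+$ if $\varsigma=-1$. In the limit the two supports have exchanged their order, and
$$\Delta(-\varsigma,t_\xi)\to1-\|h_-\|^2=e^{\mu_+^0}\delta .$$
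If $\delta<0$, then $t_\xi\notin J_*$ for large $\xi$. If $\delta\ge0$, (14) gives $\mu_-(t_\xi)\ge-\log\Delta(-\varsigma,t_\xi)$, which shows that (11) is sharp. ∎

**Corollary 3.** *If $\sigma$ is definite, the problems of Corollary 2 have unique global solutions for all data. If $\sigma$ is indefinite, this holds whenever*
$$\iint|q_0|^2\,dx\,dy\le\log4 .$$
*For each $p\ne0$, the constant $\log4$ cannot be increased. If $\delta>0$ and $p\neq0$, every global solution of (2) satisfies*
$$\sup_y\int|q|^2dx\le C|t|^{-2/\deg p}.$$

*Proof.* For definite $\sigma$, one mass vanishes and $\delta>0$. In general,
$$\delta\ge2e^{-(\mu_+^0+\mu_-^0)/2}-1,$$
with equality for equal masses. This gives the threshold.

Van der Corput's lemma gives $\sup_y\|f(y,t)\|\le C|t|^{-1/\deg p}$. The last claim follows from (8), (11) and (14). ∎

At a nondegenerate blow-up the growth of the mass can be computed exactly.

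**Proposition 2.** *Let $t_*=\sup J_*<\infty$. Suppose that $G(\cdot,t_*)$ is singular only at $y_*$, with kernel spanned by a unit vector $v$. Let $\Lambda(y,t)$ be the lowest eigenvalue of $G$. Assume that at $(y_*,t_*)$*
$$\Lambda_t<0,\qquad \Lambda_{yy}>0,\qquad \kappa=|v^\dagger f_-|^2>0 .$$
*Then*
$$\mu_\pm(t)\sim\pi\kappa\left(\frac{2}{|\Lambda_t|\,\Lambda_{yy}\,(t_*-t)}\right)^{1/2},\qquad t\uparrow t_* .$$
*Such solutions exist for every $p\ne0$, every indefinite $\sigma$ and every global incoming field.*

*Proof.* The eigenvalue is simple, hence smooth near $(y_*,t_*)$, and $\Lambda=\Lambda_y=0$ at that point. Nearby, for $t<t_*$,
$$\Lambda=(1+o(1))\Bigl(|\Lambda_t|(t_*-t)+\tfrac12\Lambda_{yy}(y-y_*)^2\Bigr),\qquad
\rho_-=\frac{\kappa+o(1)}{\Lambda}+O(1).$$
Away from $y_*$, the operator $G^{-1}$ stays bounded. Integration in $y$ gives the formula for $\mu_-$, and $\mu_+-\mu_-$ is constant.

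For existence, prescribe in (10)
$$h_\pm=2^{-1/2}(1\pm y)e^{-y^2/2}\qquad\text{at }t=t_*.$$
Then $\Delta=1-e^{-y^2}$. By (7), multiplying $h_\pm$ by $e^{i\xi y}$ gives $\Delta_t(0,t_*)\sim\pm\frac12\gamma'(\xi)$ as $\xi\to+\infty$. Choose the component that makes this negative. Then $\Delta>0$ shortly before $t_*$, and we take such a time as the initial one. ∎

**Remark.** By Corollary 3, dromions do not occur when $\delta>0$ and $p\ne0$. They appear after a boundary potential is added. For real $V(y)$, adding $iVf$ to (6) leaves (7) unchanged. Proposition 1 then gives solutions of
$$[L,M]=0,\qquad M\{q\}=p(L)\{q\}+iVq .$$
For instance, take $p=i\lambda^2$, $\sigma=1$, $V=2\operatorname{sech}^2y$, $A^\circ=0$ and $B^\circ=i(D^2+2\operatorname{sech}^2x)$. Formula (10) gives a dromion with $k=2$:
$$q=\frac{\sqrt2\,e^{i(y+t)}\operatorname{sech}x\,\operatorname{sech}y}{2+(1+\tanh x)(1+\tanh y)} .$$

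## VI. Conclusions

For the Hermitian (2+1)-BDk-cKP hierarchy, the infinite-rank dressing (9) describes all smooth solutions with localized sources. The flows in the additional direction $l$ act linearly on $f$ and leave the incoming field unchanged. The only singularity they create is a loss of positivity of $G_f$, and the masses control this loss sharply.

The results have three limits.

- For general $(k,n)$ we reduce the Cauchy problem to the source-free equation, but do not solve that equation. For $(k,n)=(2,3)$ it is KP-I. Existence is unconditional in the cases of Corollary 2.
- The line solitons of [4] are not localized and lie outside our class.
- The choice of $D^{-1}$ is part of the equation. The DS-I system with symmetric antiderivatives, studied numerically in [14], is a different problem.

It remains to treat the hierarchy without the Hermitian reduction, and its modified version [5].

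## Appendix. Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* We seek the kernel $w$ of $W-I$ from
$$w(x,z)+K(x,z)+\int_{-\infty}^xw(x,s)K(s,z)\,ds=0,\qquad z<x.$$
For $\zeta<0$ put $\omega(x)(\zeta)=w(x,x+\zeta)$ and $\chi(x)(\zeta)=K(x,x+\zeta)$. Let $K_x$ be the operator on $L^2(\mathbb R_-)$ with kernel $K(x+\eta,x+\zeta)$. The equation becomes
$$\omega=-\chi\,(I+K_x)^{-1}.$$

The operator $I+K_x$ is unitarily equivalent to a compression of $I+K$, so its inverse has norm at most $1/\varepsilon$. All $x$-derivatives of $K_x$ are uniformly bounded in Hilbert–Schmidt norm. All $x$-derivatives of $\chi$ lie in $L^2(dx\,d\zeta)$. Hence the same holds for $\omega$.

In the identity $\omega=-\chi-\omega K_x$, derivatives in $\zeta$ fall only on $K$. Therefore $W-I\in\mathcal V$.

These formulae can also be differentiated in parameters. They bound each seminorm of each derivative of $w$ by a polynomial in $1/\varepsilon$ and finitely many seminorms of $K$ and its derivatives. Every term contains at least one of the latter. This proves the assertions on growth and decay for $W$.

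By construction, $W(I+K)=I+V^\dagger$ with $V\in\mathcal V$, and $V$ obeys bounds of the same kind. Thus $W(I+K)W^\dagger-I$ is self-adjoint and its adjoint lies in $\mathcal V$. It must vanish, which proves (4).

So $W$ is onto. As a compact perturbation of $I$, it is invertible, and $W^{-1}=(I+K)W^\dagger=I+V$.

If $W_1$ is another solution of (4), then $Q=W_1W^{-1}\in I+\mathcal V$ is unitary. Its restriction to each invariant subspace $L^2(x,\infty)$ is an isometry of index zero, hence onto. Each of these subspaces therefore reduces $Q$. This forces the kernel of $Q-I$ to vanish. ∎

*Proof of Lemma 2.* Fix $t$ and write $X=B+V$, where $V$ is rapidly decreasing with values in $\mathcal V$. If $k=0$, then $B$ is a constant skew-Hermitian matrix. The propagator in $y$ and its bounds then follow from Gronwall's inequality in each $H^s$.

Let $k\ge1$. By ellipticity, $B(y)$ is skew-adjoint with domain $H^k$. The operator $S(y)=(I+B(y))^r$ is an isomorphism $H^{kr}\to H$, smooth in $y$. The operators $\pm X$ are bounded perturbations of skew-adjoint operators, and are norm continuous from $H^{kr}$ to $H$. Moreover,
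$$SXS^{-1}-X=SVS^{-1}-V$$
is bounded and continuous in $y$. Under these conditions, Kato's theorem [15] gives a unique propagator for $\psi_y=X\psi$, strongly continuous on $H$ and on $H^{kr}$. This holds for every $r\ge1$.

Since $|\partial_y\|\psi\||\le\|V\|\,\|\psi\|$, the propagator and its inverse are uniformly bounded on $H$.

Put $s=kr$, $e=\|B^r\psi\|$ and $\langle y\rangle=1+|y|$. Ellipticity and interpolation give, for some $\theta$,
$$\|\psi\|_s\le Ce+C\langle y\rangle^\theta\|\psi\| .$$
We have
$$(B^r\psi)_y=B(B^r\psi)+(B^r)_y\psi+B^rV\psi .$$
The first term does not contribute to $e_y$. The operator $(B^r)_y$ has order at most $s-1$, because the leading coefficient of $B$ is constant. Using $\|\psi\|_{s-1}\le\|\psi\|_s^{1-1/s}\|\psi\|^{1/s}$ and Young's inequality, we obtain, for suitable exponents,
$$|e_y|\le C\langle y\rangle^{\theta_1}\|\psi\|_{s-1}+C\langle y\rangle^{-2}\|\psi\|_s
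\le C\langle y\rangle^{-2}e+C\langle y\rangle^{\theta_2}\|\psi\| .$$
Gronwall's inequality gives polynomial bounds on $H^s$ in both directions.

The same existence argument applies to $\psi_t=Y(0,t)\psi$ on compact intervals. Define $T(y,t)$ by propagating first in $t$ along $y=0$, and then in $y$. Duhamel's formula shows that $T^{\pm1}$ are strongly smooth on $H^\infty$.

For $\psi\in H^\infty$, the function $M\{T\psi\}$ is annihilated by $L$, since $[L,M]=0$. It vanishes at $y=0$, and hence everywhere. Thus $T_t=YT$. ∎
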